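\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\old}{\mathit{old}}
\newcommand{\spread}{\mathit{spread}}
\newcommand{\search}{\mathit{search}}
\newcommand{\Ex}{\mathbb{E}}

\title{Fast Breadth-First Search\\ with a Fraction of a Bit per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\eps>0$, breadth-first search in an undirected graph with $n$ vertices and $m$ edges is shown to be possible in $O(n+m)$ time with $\eps n$ bits of working memory. This is optimal: no linear-time algorithm manages with $o(n)$ bits. For directed graphs, linear time is achieved with $(1+\eps)n$ bits, and with $\eps n$ bits if $m=O(n)$. Given adjacency arrays, every directed graph can be searched with $\eps n$ bits in $O((n+m)\log(2+m/n))$ expected time. The best previous space bound for linear time was $n\log_2 3+O((\log n)^2)$ bits.
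\end{abstract}

\section{Introduction}

\subsection{Space-Bounded Computation}

We study algorithms that read their input from a read-only memory, send their output to a write-only stream, and are charged only for the additional \emph{working memory} that they use. In this setting, distances in an $n$-vertex graph can be computed with very little memory if time is of no concern: the method of Savitch~\cite{Sav70} needs $O((\log n)^2)$ bits. Barnes, Buss, Ruzzo and Schieber~\cite{BarBRS98} showed that polynomial time is compatible with $n/2^{\Theta(\sqrt{\log n})}$ bits.

Our question lies at the other end of the scale. We insist on a linear running time, or one very close to linear, and ask how small the working memory can then be made.

\subsection{The Breadth-First-Search Problem}
\label{sec:problem}

Let $G=(V,E)$ be a directed or undirected graph with $n$ vertices and $m$ edges, and let $\sigma$ be a sequence of distinct vertices. If a vertex $v$ is reachable from some vertex in $\sigma$, its \emph{root} is the first such vertex, and its \emph{depth} is the distance from its root to~$v$. A \emph{parent} of $v$ is an inneighbor of $v$ that has the same root and whose depth is smaller by~1. All vertices on a shortest path from the root of $v$ to $v$ have the same root, so every vertex of positive depth has a parent. The vertices with a given root and a given depth form a \emph{layer}. Layers are ordered by the positions of their roots in $\sigma$ and, for a common root, by depth.

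To \emph{search from} $\sigma$ is to output the vertices reachable from $\sigma$, layer by layer, each with its root, its depth and (unless the depth is~0) a parent. The \emph{BFS problem} is to search from a given permutation of~$V$. A solution describes, in top-down order, a shortest-path spanning forest consistent with the permutation, as required in~\cite{Hag19}.

The known linear-time algorithms for general graphs record for every vertex at least whether it is undiscovered, active or finished. Doing so takes $n\log_2 3\approx 1.585n$ bits, an amount described in~\cite{Hag19} as ``seemingly unavoidable''. We avoid it by treating layers according to their size. A layer that contains a small fraction of the vertices can be stored in few bits. The other layers are never stored. There are only a constant number of them, so each can be recomputed from an earlier small layer, one piece at a time, by a constant number of passes over the entire graph.

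What remains is to keep the search from returning to finished vertices. In an undirected graph one stored layer is a sufficient barrier. In a directed graph an edge may lead back to any earlier layer, and most of our effort goes into recognizing such edges without spending a bit on every vertex.

\subsection{Recent Work and Our Contribution}

Elmasry, Hagerup and Kammer~\cite{ElmHK15} gave the first linear-time BFS algorithm that uses $O(n)$ bits. The space bound was reduced to $2n+o(n)$ bits by Banerjee, Chakraborty, Raman and Satti~\cite{BanCRS18} and to $n\log_2 3+o(n)$ bits by Hagerup and Kammer~\cite{HagK16}. Later work concerned the lower-order term~\cite{Hag18,Hag19}. To our knowledge the best bound for linear time, for directed as well as undirected graphs, has remained that of Hagerup~\cite{Hag19}, namely $n\log_2 3+O((\log n)^2)$ bits. Recently Meintrup~\cite{Mei26} achieved linear time with $o(n)$ additional bits for planar and other separable graphs, once these have been converted to a special succinct encoding.

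We lower the leading term. For every fixed $\eps>0$, the BFS problem can be solved within the following bounds.

\begin{center}
\begin{tabular}{llll}
\hline
Graphs & Time & Bits & \\
\hline
undirected & $O(n+m)$ & $\eps n$ & Theorem~\ref{thm:undirected}\\
directed & $O(n+m)$ & $(1+\eps)n$ & Theorem~\ref{thm:basic}\\
directed, $m=O(n)$ & $O(n+m)$ & $\eps n$ & Theorem~\ref{thm:sparse}\\
directed & $O((n+m)\log(2+m/n))$ expected & $\eps n$ & Theorem~\ref{thm:dense}\\
\hline
\end{tabular}
\end{center}

The first three algorithms are deterministic and work in the model of~\cite{Hag19}. The fourth is randomized, never errs, and needs indexed access to the adjacency lists. The first two are instances of a tradeoff in which $\eps n$ becomes $O(n/t)$ and the time becomes $t^{O(\log t)}(n+m)$.

We also prove that a running time of $\tau n$ requires $\Omega(n/(\tau(\log\tau)^2))-O(\log n)$ bits, even for randomized algorithms on connected undirected graphs with at most $2n$ edges (Theorem~\ref{thm:lower}). This settles the space needed for linear-time BFS in undirected graphs and in sparse directed graphs: every positive constant number of bits per vertex is enough, and $o(1)$ bits per vertex are not. We do not settle whether $\eps n$ bits allow strictly linear time in all directed graphs. There our algorithm is slower by a factor of $O(\log(2+m/n))$.

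The main new ingredients are:
\begin{itemize}
\item a search that stores only small layers and recomputes the large ones;
\item a reduction from an arbitrary permutation to short sequences of start vertices;
\item a test for finished vertices in a directed graph that uses a backward search with a time limit and a small table of exceptions;
\item a family of sparse graphs on which BFS cannot be both fast and frugal.
\end{itemize}

Several ideas are taken from earlier work. The blockwise recursion of Lemma~\ref{lem:ball}(a) is the short-paths procedure of Barnes et al.~\cite{BarBRS98}, and the device of remembering every $k$th layer in Section~\ref{sec:sparse} is also theirs. That an undirected search needs only its most recent layers is familiar from external-memory and heuristic search~\cite{MunR99,ZhoH06}. Hitting long paths with a random sample goes back at least to Ullman and Yannakakis~\cite{UllY91}. The lower bound uses the method of Borodin and Cook~\cite{BorC82} together with a direct-product estimate for the OR function, a combination that has been applied to Boolean matrix products (see~\cite{KlaSW07}).

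\section{Preliminaries}

We use a word RAM with words of $\Omega(\log n)$ bits and the usual arithmetic, shift and Boolean operations. In particular, integers of $O(\log n)$ bits are handled in constant time. The input graph has no loops or parallel edges, $V=\{1,\ldots,n\}$, and each element of the given permutation can be read in constant time. For $u\in V$, the set of outneighbors of $u$ is denoted by $\Gamma(u)$, and $\Gamma(A)=\bigcup_{u\in A}\Gamma(u)$. In an undirected graph every neighbor is both an inneighbor and an outneighbor.

We assume that we can step through the outneighbors of a vertex, in constant time per step and with $O(\log n)$ bits of state. Sections \ref{sec:sparse} and~\ref{sec:dense} assume the same for inneighbors, as does~\cite{Hag19}. Among our algorithms, only that of Section~\ref{sec:dense} needs random words and \emph{adjacency arrays}, i.e., constant-time access to the indegree, the outdegree, the $j$th inneighbor and the $j$th outneighbor of a vertex. Space bounds that involve $\eps$ are asserted for all $n$ larger than a constant that depends on~$\eps$.

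For $A\subseteq V$, the \emph{ball} $B_r(A)$ is the set of vertices reachable from $A$ by a path of at most $r$ edges. When a search from $\sigma$ and a root $s$ are understood, $L_j$ denotes the possibly empty set of vertices with root $s$ and depth $j$. In particular, $L_{-1}=\emptyset$ and $L_0=\{s\}$. We write $X_j$ for the union of $L_0,\ldots,L_j$ and all layers of earlier roots.

\begin{lemma}
\label{lem:layers}
For all $i,j,r\ge0$, the following holds.
\begin{itemize}
\item[(a)] Every edge from $X_j$ to $V\setminus X_j$ begins in $L_j$, and $L_{j+1}=\Gamma(L_j)\setminus X_j$.
\item[(b)] $X_{i+r}=X_i\cup B_r(L_i)$.
\item[(c)] If $G$ is undirected, then $L_{j+1}=\Gamma(L_j)\setminus(L_{j-1}\cup L_j)$, and the ball $B_r(L_i)$ taken in $G-L_{i-1}$ equals $L_i\cup\cdots\cup L_{i+r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(u,v)$ be an edge such that $u$ has a root. Either the root of $v$ precedes that of $u$, or the roots agree and the depth of $v$ exceeds that of $u$ by at most~1. Together with the existence of parents, this gives (a) and, by induction on $r$, (b). If $G$ is undirected, the vertices with root $s$ form a connected component, and the depths of adjacent vertices differ by at most~1. This gives~(c).
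\end{proof}

If $z$ is binomially distributed with $f$ trials and success probability $p>0$, the identity $\binom{f}{j}/(j+1)=\binom{f+1}{j+1}/(f+1)$ shows that
\begin{equation}
\label{eq:binomial}
\Ex\Bigl[\frac1{z+1}\Bigr]\le\frac1{p(f+1)}.
\end{equation}

\section{The Representation of the Layers}

Let $t$ be an integer with $2\le t\le n^{1/3}$ and take $h=\lceil n/t^2\rceil$. A set of vertices is \emph{small} if it has at most $h$ elements, and \emph{large} otherwise. A search has fewer than $t^2$ large layers. The constants hidden in space bounds of the form $O(n/t)$ will never depend on~$t$.

\subsection{Small Sets and Their Operations}

Small sets are stored as bit vectors from which the empty stretches have been removed. The construction uses standard techniques.

\begin{lemma}
\label{lem:set}
After $O(n)$ time for initialization, an initially empty set $A\subseteq V$ that always remains small can be maintained in $O(n/t)$ bits so that insertions, deletions and membership tests take $O(t)$ time. Iterating over $A$ (while it is not being changed) and emptying $A$ take $O(t(|A|+1))$ time.
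\end{lemma}

\begin{proof}
Let $\Lambda=\lceil\log_2 n\rceil$. Divide $V$ into \emph{groups} of $t$ consecutive vertices and the groups into \emph{segments} of $\Lambda$ consecutive groups, padding at the end as necessary. There are $O(n/(t\Lambda))$ segments. For each segment we store a \emph{mask} of $\Lambda$ bits that tells which of its groups meet~$A$. The \emph{body} of the segment is the concatenation of the $t$-bit characteristic vectors of $A$ in just these groups. The body is cut into pieces of $\Lambda$ bits, which are kept in a linked list of at most $t$ cells of $O(\Lambda)$ bits each. With each mask we store a pointer to this list and two more pointers that chain the segments with nonzero masks into a doubly-linked list.

The bodies have at most $th$ bits in all, and rounding wastes at most one cell per segment. Hence a pool of $O(n/(t\Lambda))$ cells, managed with a free list, is sufficient, and everything described so far fits in $O(n/t)$ bits. A table of $O(\sqrt n\log n)=O(n/t)$ bits, indexed by half masks, lets us count the ones in a mask and find its first one in constant time.

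To access a vertex, copy the body of its segment to a buffer of $t\Lambda=O(n/t)$ bits and locate its group by counting the ones in a prefix of the mask. Then read or change the relevant bit. If the group becomes nonempty or empty, insert or remove its $t$ bits by shifting the rest of the buffer, and adjust the mask and the chain. After a change, write the body back. All of this takes $O(t)$ time. An iteration follows the chain, uses a buffer of its own and spends $O(t)$ time on each nonempty group. Emptying $A$ is done in the same way.
\end{proof}

Our algorithms use a number of such structures that is bounded by an absolute constant. They are initialized at the start of a search and then reused, and each keeps a count of its elements.

\subsection{Recomputing Large Layers}

Partition $V$ into at most $t^2$ \emph{blocks} $V_1,V_2,\ldots$ of $h$ consecutive vertices each, except that the last block may be smaller. A subset of a single block is represented by a vector of $h$ bits.

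\begin{lemma}
\label{lem:ball}
Let $A$ and $Z$ be disjoint small sets, stored as in Lemma~\ref{lem:set}, and let balls be taken in $G-Z$. Each of the following tasks can be carried out in $t^{O(\log t)}(n+m)$ time with $O(n/t)$ bits.
\begin{itemize}
\item[(a)] Given $r\le3t^2$ and a block $V_b$, compute $B_r(A)\cap V_b$.
\item[(b)] Given $r<3t^2$, report for each $v\in B_{r+1}(A)\setminus B_r(A)$ exactly one edge $(u,v)$ with $u\in B_r(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We follow~\cite{BarBRS98}. For $D\subseteq V_a\setminus Z$, let $\spread(\ell,a,D,b)=B_\ell(D)\cap V_b$. If $\ell\le1$, this set is computed directly in $O(t(n+m))$ time. Otherwise we use the identity
\[
\spread(\ell,a,D,b)=\bigcup_c
\spread\bigl(\lfloor\ell/2\rfloor,\,c,\,\spread(\lceil\ell/2\rceil,a,D,c),\,b\bigr),
\]
treating the blocks $V_c$ one after the other. For $\ell\le3t^2$ the recursion has depth $O(\log t)$, and each call makes at most $2t^2$ recursive calls, so there are $t^{O(\log t)}$ calls. Each active call holds $O(h+\log n)=O(h)$ bits, for a total of $O(h\log t)=O(n/t)$. The required set is the union over all $a$ of $\spread(r,a,A\cap V_a,b)$.

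(b) For each block $V_b$, use (a) to compute $D=(B_{r+1}(A)\setminus B_r(A))\cap V_b$. Then, for each block $V_a$, compute $B_r(A)\cap V_a$ and scan the edges $(u,v)$ with $u$ in this set. Whenever $v\in D$, report $(u,v)$ and remove $v$ from~$D$. Part~(a) is invoked $O(t^4)$ times.
\end{proof}

\section{BFS Algorithms}

\subsection{The Basic Algorithm}
\label{sec:basic}

We first describe how to output the layers of a single root $s$. There is a directed and an undirected variant. An index $i\ge0$ is a \emph{checkpoint} in the directed variant if $L_i$ is small, and in the undirected variant if both $L_{i-1}$ and $L_i$ are small. Thus $0$ is always a checkpoint. With a checkpoint $i$ we associate a set $Z$ and a predicate $\old$:
\begin{center}
\begin{tabular}{lll}
directed variant: & $Z=\emptyset$, & $\old(v)\iff v\in X_i$;\\
undirected variant: & $Z=L_{i-1}$, & $\old(v)\iff v\in L_{i-1}\cup L_i$.
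\end{tabular}
\end{center}

After $s$ has been output, the search proceeds in \emph{rounds} $j=0,1,\ldots$. Round $j$ outputs $L_{j+1}$, and it is the last round for $s$ if $L_{j+1}$ is empty. Let $i$ be the largest checkpoint with $i\le j$. At the start of round $j$ we hold the small sets $L_i$ and $Z$, and also $L_j$ if it is small. The round is executed as follows, where $C$ and $C'$ are small sets.

\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\kill
\>$C:=\emptyset$;\\
\>\textbf{if} $i=j$ \textbf{then}\quad(the \emph{attempt})\\
\>\>\textbf{for each} $u\in L_j$ \textbf{do for each} $v\in\Gamma(u)$ \textbf{do}\\
\>\>\>\textbf{if} $v\notin C$ \textbf{then if} not $\old(v)$ \textbf{then}\\
\>\>\>\>\textbf{if} $|C|=h$ \textbf{then} abandon the attempt \textbf{else} insert $v$ in $C$;\\
\>\textbf{if} $i=j$ and the attempt was not abandoned \textbf{then}\quad(a \emph{local} round)\\
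\>\>$C':=C$;\\
\>\>\textbf{for each} $u\in L_j$ \textbf{do for each} $v\in\Gamma(u)$ \textbf{do}\\
\>\>\>\textbf{if} $v\in C'$ \textbf{then} output $v$ with parent $u$ and delete $v$ from $C'$;\\
\>\textbf{else}\quad(a \emph{global} round)\\
\>\>$C:=\emptyset$;\\
\>\>\textbf{for each} $(u,v)$ reported by Lemma~\ref{lem:ball}(b) for $A=L_i$, $Z$ and $r=j-i$ \textbf{do}\\
\>\>\>\textbf{if} not $\old(v)$ \textbf{then}\\
\>\>\>\>Output $v$ with parent $u$ and, if $|C|<h$, insert $v$ in $C$;
\end{tabbing}

A local round is correct by parts (a) and (c) of Lemma~\ref{lem:layers}. So is a global round of the undirected variant, by part~(c). In a global round of the directed variant, part~(b) shows that the set of vertices output is
\[
\bigl(B_{r+1}(L_i)\setminus B_r(L_i)\bigr)\setminus X_i=X_{j+1}\setminus X_j=L_{j+1}.
\]
The vertex $u$ output with $v$ lies in $B_r(L_i)\subseteq X_j$. By part~(a) it therefore lies in $L_j$ and is a parent of~$v$.

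By counting the vertices output we learn whether $L_{j+1}$ is small, and if it is, then $C=L_{j+1}$. Hence we can tell whether $j+1$ is a checkpoint, and the sets needed by the next round are available.

Round $j$ can be global only if one of $L_{j-1}$, $L_j$ and $L_{j+1}$ is large. Consequently there are fewer than $3t^2$ global rounds, counted over all roots. Since the rounds $i+1,\ldots,j$ are all global, we always have $j-i<3t^2$, as Lemma~\ref{lem:ball} requires. Outside of Lemma~\ref{lem:ball}, each adjacency list is scanned at most twice, and the operations on small sets take $O(t(n+m))$ time altogether. Thus the whole search takes $t^{O(\log t)}(n+m)$ time and $O(n/t)$ bits, apart from two tasks: finding the roots and, in the directed variant, evaluating $\old$.

The simplest way to handle both tasks in the directed variant is to keep $X_i$ in a vector of $n$ bits. This set changes only when a new checkpoint is reached. It is then united with an \emph{increment}, which is $\{s\}$ for a new root $s$, is $C$ after a local round, and is $B_{j+1-i}(L_i)$ after a global round. In the last case the increment is obtained block by block from Lemma~\ref{lem:ball}(a). The empty layer that ends the rounds of a root gives a checkpoint, so at that time the vector shows exactly the vertices output so far. The next root is the next vertex in the permutation whose bit is not set. We have proved:

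\begin{theorem}
\label{thm:basic}
For every integer $t$ with $2\le t\le n^{1/3}$, the BFS problem on directed graphs with $n$ vertices and $m$ edges has a deterministic solution that takes $t^{O(\log t)}(n+m)$ time and $n+O(n/t)$ bits. In particular, for every fixed $\eps>0$, it can be solved in $O(n+m)$ time with $(1+\eps)n$ bits.
\end{theorem}

\subsection{Undirected BFS with $\eps n$ Bits}

The undirected variant evaluates $\old$ from its small sets, so only the roots remain to be found. Call a sequence $\sigma$ \emph{short} if it has at most $h$ elements. For a short sequence the task is easy, in both variants. We keep the elements of $\sigma$ that have not yet been output in a small set, and an element of $\sigma$ is a root exactly if it is still in this set when its turn comes. The next lemma shows that short sequences are all that we need to consider.

\begin{lemma}
\label{lem:short}
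Suppose that an algorithm $\mathcal A$ searches $G$ from any given short sequence with $S$ bits in (expected) time $T$, and that its output does not depend on any random choices that it makes. Then the BFS problem on $G$ can be solved with $S+O(n/t)$ bits in (expected) time $O(t^6(T+tn))$.
\end{lemma}

\begin{proof}
Cut the given permutation $\pi$ into at most $t^2$ consecutive short sequences $\sigma_1,\sigma_2,\ldots$. The root of a vertex $v$ with respect to $\pi$ lies in $\sigma_a$ if and only if $v$ is reachable from $\sigma_a$ but from none of $\sigma_1,\ldots,\sigma_{a-1}$. In that case $v$ has the same root and depth with respect to $\sigma_a$ as with respect to $\pi$. A parent of $v$ with respect to $\sigma_a$ is not reachable from $\sigma_1,\ldots,\sigma_{a-1}$ either, and so is also a parent with respect to~$\pi$. It therefore suffices, for $a=1,2,\ldots$, to pass on the output of $\mathcal A$ for $\sigma_a$ with the vertices reachable from earlier sequences left out.

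Think of this output as divided into at most $t^2$ consecutive \emph{batches} of at most $h$ vertices. For each batch in turn, do the following. Run $\mathcal A$ on $\sigma_a$ and collect the vertices of the batch in a small set $D$. Run $\mathcal A$ on each of $\sigma_1,\ldots,\sigma_{a-1}$ and delete from $D$ every vertex produced. Finally run $\mathcal A$ on $\sigma_a$ again and pass on the output for the vertices in~$D$. There are $O(t^6)$ runs. They share their working memory, and each causes $O(n)$ operations on~$D$.
\end{proof}

Applied to the undirected variant of the basic algorithm, the lemma yields our main result.

\begin{theorem}
\label{thm:undirected}
For every integer $t$ with $2\le t\le n^{1/3}$, the BFS problem on undirected graphs with $n$ vertices and $m$ edges has a deterministic solution that takes $t^{O(\log t)}(n+m)$ time and $O(n/t)$ bits. In particular, for every fixed $\eps>0$, it can be solved in $O(n+m)$ time with $\eps n$ bits.
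\end{theorem}

\subsection{Sparse Directed Graphs}
\label{sec:sparse}

We now remove the bit vector from the directed variant. In this subsection and the next, $t$ is a fixed power of~2, chosen large enough for the total of $O(n/t)$ bits to be at most $\eps n$. Constants in time bounds may depend on~$t$. By Lemma~\ref{lem:short} we may assume that we search from a short sequence $\sigma$, which we also regard as a set. The only remaining task is to evaluate $\old$.

Let $\Delta$ be the smallest power of 2 with $\Delta\ge\max\{2,2m/h\}$, so that $n\Delta=\Theta(n+m)$. Let $H$ be the set of vertices whose indegree and outdegree sum to more than~$\Delta$. This set is small, and we compute it at the outset.

We represent the current set $X_i$ as $X\cup Y$. Here the \emph{snapshot} $X$ is the value that $X_i$ had at some checkpoint, and $Y=X_i\setminus X$ is a small set. The snapshot is given by a \emph{recognizer}, a data structure that decides membership in $X$ and may consult the input graph. Initially $X=Y=\emptyset$, and the recognizer always answers no.

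The increment due to a new root or a local round is added to $Y$, provided that $Y$ stays small. At every other new checkpoint we \emph{rebuild}: we construct a recognizer for the new value of $X_i$, discard the old recognizer and empty~$Y$. A rebuild either follows a global round or enlarges the snapshot by more than $h$ vertices, so there are fewer than $4t^2=O(1)$ rebuilds. During a rebuild we can \emph{sweep} through $V$, block by block, and learn for each vertex whether it belongs to the new snapshot. A sweep uses $Y$, the increment and the old recognizer, and it takes $O(n+m)$ time plus $n$ queries to the latter.

Consider the construction of a recognizer for a new snapshot $X$. Let $U=V\setminus X$, and let $F$ be the layer of the checkpoint at which $X$ is taken. Then $F$ is small, and by Lemma~\ref{lem:layers}(a) and the definition of parents:
\begin{itemize}
\item[(P1)] Every edge from $X$ to $U$ begins in $F$.
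\item[(P2)] Every vertex in $X\setminus\sigma$ has a parent, and its parents lie in $X\setminus F$.
\end{itemize}
For the analysis, fix one parent for each vertex in $X\setminus\sigma$. The recognizer depends on a constant $k\ge1$ and a small set $R$, both chosen below. Put $Q=R\cup H\cup F\cup\sigma$. We store these four sets and, using one sweep, their intersections with~$X$. This answers queries about vertices in $Q$ in constant time. For $v\notin Q$ we call $\search(v,0)$, defined as follows.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
$\search(x,\ell)$:\\
\>\textbf{if} $x\in Q$ \textbf{then return} the truth value of ``$x\in X\setminus F$'';\\
$(*)$\>\textbf{for each} outneighbor $y$ of $x$ \textbf{do if} $y\in R\setminus X$ \textbf{then return} false;\\
\>\textbf{if} $\ell<k$ \textbf{then}\\
\>\>\textbf{for each} inneighbor $y$ of $x$ \textbf{do if} $\search(y,\ell+1)$ \textbf{then return} true;\\
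\>\textbf{return} false;
\end{tabbing}

Say that $v\in X$ is \emph{anchored} if a vertex of $Q$ is reached from $v$ by at most $k$ steps to the fixed parent.

\begin{lemma}
\label{lem:search}
Let $v\notin Q$. The call $\search(v,0)$ returns false if $v\in U$, and it returns true if $v\in X$ and $v$ is anchored.
\end{lemma}

\begin{proof}
By (P1), the inneighbors of a vertex in $U$ lie in $U\cup F$, and the recursion stops at $F\subseteq Q$. If $v\in U$, therefore, no call has its first argument in $X\setminus F$, and all calls return false.

Let $v\in X$ be anchored, and let $v=x_0,x_1,\ldots,x_\ell$ be its chain of parents up to the first vertex in $Q$, where $1\le\ell\le k$. By (P2) and since $v\notin Q$, all these vertices lie in $X\setminus F$. Thus $\search(x_\ell,\ell)$ returns true. By (P1), none of them has an outneighbor in $U$, so line $(*)$ does not end the call at any of them. It follows that $\search(x_g,g)$ returns true for $g=\ell-1,\ldots,0$.
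\end{proof}

To make every vertex in $X$ anchored, take $k=t^2$, fix $a\in\{0,\ldots,k-1\}$, and collect in a small set the vertices that are output with a depth congruent to $a$ modulo~$k$. At each rebuild, let $R$ be a copy of this set. Within $k$ steps, every chain of parents reaches either a root or such a vertex, so the recognizer is correct.

For at least one value of $a$, at most $n/k\le h$ vertices are ever collected. We find such a value by trial runs with the output suppressed, stopping a run if the set overflows. The recursion of $\search$ branches only at vertices outside of $H$, so a query takes $O(\Delta^{k+1})$ time and $O(k\log n)=o(n)$ bits. If $m=O(n)$, the time is constant.

\begin{theorem}
\label{thm:sparse}
For every fixed $\eps>0$, the BFS problem on directed graphs with $n$ vertices and $O(n)$ edges has a deterministic solution that takes $O(n)$ time and $\eps n$ bits.
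\end{theorem}

\subsection{General Directed Graphs}
\label{sec:dense}

If $\Delta$ is not constant, the recognizer must be made faster, and it must be consulted less often. For the first purpose, observe that $\search$ needs to be fast only on $U$, because a search that runs for too long can then be taken as evidence of membership in~$X$. On $U$ it is line $(*)$ that saves time. A vertex with many outneighbors in $U$ may be reached by many backward searches, but if $R$ is random, each of them dismisses the vertex correspondingly quickly.

\begin{lemma}
\label{lem:recognizer}
Every snapshot has a recognizer that occupies $O(n/t)$ bits and answers every query correctly in $O(\Delta\log\Delta)$ worst-case time. It can be constructed with $O(n/t)$ bits, using an expected $O(1)$ sweeps and $O(n\Delta\log\Delta)$ further expected time.
\end{lemma}

\begin{proof}
Let $p=1/(8t^2)$, so that $pn\le h/8$, and choose the constant $k$ so that $(1-p)^k\le p$. Put each vertex in $R$ independently with probability~$p$. For the moment we disregard the possibility that $R$ is large.

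Find a prime $P$ with $\Delta\le P\le2\Delta$. Trial division is fast enough, since $\Delta=O(n)$. Choose $\alpha\in\{1,\ldots,P-1\}$ and $\beta\in\{0,\ldots,P-1\}$ uniformly and independently of each other and of $R$. Line $(*)$ inspects the positions $(\alpha j+\beta)\bmod P$, for $j=0,\ldots,P-1$, in the array of outneighbors of $x$. Positions are numbered from~0, and those beyond the end of the array are skipped. The sequence contains every position, so $\alpha$ and $\beta$ influence the duration of a call, but neither its result nor which further calls are made.

We claim that
\begin{equation}
\label{eq:total}
\Ex\Bigl[\,\sum_{v\in U\setminus Q}\text{time of }\search(v,0)\Bigr]=O(n\Delta\log\Delta).
\end{equation}
For $x\in U$, let $r(x)=|\Gamma(x)\cap U|$ and $z(x)=|\Gamma(x)\cap U\cap R|$. Define the \emph{cost} of a call at a vertex $x\in U\setminus Q$ to be its running time, excluding its recursive calls at vertices outside of $Q$. By (P1), the sum in \eqref{eq:total} is a sum of such costs.

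First fix $R$. If $z(x)=0$, the cost is $O(\Delta)$. If $z(x)\ge1$, the call ends in line $(*)$ at the first of $z(x)$ \emph{good} positions. Any two terms of the probe sequence form a uniformly distributed pair of distinct positions, so the events that they are good have nonpositive covariance. Hence the number of good positions among the first $j$ has mean $\mu=jz(x)/P$ and variance at most~$\mu$. By Chebyshev's inequality it is zero with probability at most $P/(jz(x))$. Summing over $j=1,\ldots,P$, we see that in either case the cost, averaged over $\alpha$ and $\beta$, is
\begin{equation}
\label{eq:cost}
O\bigl(\Delta\log\Delta/(z(x)+1)\bigr).
\end{equation}

Now let $R$ be random. A call whose cost we must count is identified by the sequence $x_0,\ldots,x_\ell$ of vertices on the recursion stack. Here $0\le\ell\le k$, all $x_g$ lie in $U\setminus H$, and $x_{g-1}\in\Gamma(x_g)$ for $g=1,\ldots,\ell$. Fix any sequence with these properties and let $\rho=\sum_{g<\ell}r(x_g)$. The sequence can give rise to a call only if $R$ avoids $\bigcup_{g<\ell}(\Gamma(x_g)\cap U)$. This set has at least $\rho/k$ and at most $\rho$ elements, so $R$ avoids it with probability at most $(1-p)^{\rho/k}$. Conditionally on this event, $z(x_\ell)$ is binomially distributed with $f\ge r(x_\ell)-\rho$ trials. Since $(f+1)(\rho+1)\ge r(x_\ell)+1$, inequality \eqref{eq:binomial} bounds the conditional expectation of $1/(z(x_\ell)+1)$ by $(\rho+1)/(p(r(x_\ell)+1))$. Moreover, $\rho+1\le\prod_{g<\ell}(r(x_g)+1)$. By \eqref{eq:cost}, the expected contribution of the sequence is therefore
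\[
O(\Delta\log\Delta)\cdot\frac1{r(x_\ell)+1}\prod_{g<\ell}\Bigl((r(x_g)+1)(1-p)^{r(x_g)/k}\Bigr)
\le O(\Delta\log\Delta)\cdot\Phi^k\prod_{g=0}^{\ell}\frac1{r(x_g)+1},
\]
where $\Phi=\sup_{r\ge0}(r+1)^2(1-p)^{r/k}$ is a constant with $\Phi\ge1$. Given $x_g$, there are at most $r(x_g)$ choices for $x_{g-1}$. For fixed $\ell$ and $x_\ell$, the last product thus sums to at most~1 over all choices of $x_{\ell-1},\ldots,x_0$. There are at most $(k+1)n$ pairs $(\ell,x_\ell)$, and \eqref{eq:total} follows.

For $v\notin Q$, define the \emph{guess} for $v$ to be the result of $\search(v,0)$ if this call ends within $K\Delta\log_2\Delta$ steps, and to be true otherwise. Here $K$ is a constant. Let $D$ be the set of vertices $v\notin Q$ whose guess differs from the truth value of ``$v\in X$''. By Lemma~\ref{lem:search}, a vertex in $U$ belongs to $D$ only if its search exceeds the time limit. By \eqref{eq:total}, the expected number of such vertices is at most $pn$ if $K$ is large enough. A vertex in $X$ belongs to $D$ only if it is not anchored. This requires $k+1$ particular vertices to lie outside of $R$, which has probability at most~$p$. Hence $\Ex[|D|]\le2pn\le h/4$, while $\Ex[|R|]\le h/8$. By Markov's inequality, $R$ and $D$ are both small with probability at least $5/8$.

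A trial of the construction draws $R$, $\alpha$ and $\beta$, determines $Q\cap X$ in one sweep and computes $D$ in a second sweep. It is abandoned as soon as $R$ or $D$ would become large. Beyond the sweeps it takes $O(n\Delta\log\Delta)$ expected time, and we repeat it until it succeeds. The recognizer stores $D$, $\alpha$ and $\beta$ in addition to the sets described earlier. It answers a query about $v\notin Q$ by computing the guess for $v$ and negating it if $v\in D$.
\end{proof}

With these recognizers, $\old$ can be evaluated in $O(\Delta\log\Delta)$ time, and in constant time on~$H$. We call this the \emph{slow test}. The $O(1)$ rebuilds take $O(n\Delta\log\Delta)$ expected time. Apart from its attempt, a global round evaluates $\old$ at most once per vertex, so we can afford the slow test there as well. The attempts, however, may evaluate $\old$ once per edge.

To speed them up, we use the fact that a vertex that has been tested many times has many inneighbors that have already been scanned. Whenever the scan of $\Gamma(u)$ in an attempt ends, whether normally or by abandonment, we \emph{mark} $u$ with probability $p$, using a fresh coin. The marked vertices are kept in a small set, and further marks are dropped if this set is full. When an attempt needs $\old(v)$ for some $v\notin H$, it inspects up to $\Delta$ positions in the array of inneighbors of $v$, drawn independently and uniformly from $\{0,\ldots,\Delta-1\}$. It answers true as soon as it sees a marked vertex, and it resorts to the slow test if it sees none.

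The answer is always correct. Indeed, let $u$ be a marked inneighbor of $v$ seen in round~$j$. If $u$ was scanned in an earlier round, possibly of an earlier root, then $\Gamma(u)\subseteq X_j$. Otherwise $u$ was scanned completely in the current attempt, and $\Gamma(u)\subseteq X_j\cup C$. Since $\old(v)$ is evaluated only if $v\notin C$, we have $v\in X_j$ in both cases. It follows that neither the sequence of evaluations of $\old$ made by the rounds nor the output depends on the random choices. In particular, Lemma~\ref{lem:short} is applicable.

For the running time, assume first that no mark is ever dropped. If $v\notin H$ has $z$ marked inneighbors, the slow test is needed with probability $(1-z/\Delta)^\Delta\le e^{-z}$, and the evaluation takes expected time
\[
O\bigl(\Delta/(z+1)+e^{-z}\Delta\log\Delta\bigr).
\]
Every vertex is scanned in at most one attempt. If the attempts have already evaluated $\old(v)$ a total of $f$ times, coins have therefore been tossed for at least $f$ distinct inneighbors of $v$, whose identities do not depend on the coins. Thus $z$ is at least a binomial variable with $f$ trials and success probability $p$, and $\Ex[e^{-z}]\le(1-p+p/e)^f\le(1-p/2)^f$. Using \eqref{eq:binomial}, we can bound the expected time of all evaluations of $\old(v)$ in attempts by
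\[
\sum_{f=0}^{\Delta-1}O\Bigl(\frac{\Delta}{p(f+1)}+(1-p/2)^f\Delta\log\Delta\Bigr)=O(\Delta\log\Delta).
\]
Finally, a mark is dropped with probability at most $\binom nh p^h\le(e/8)^h=2^{-\Omega(n)}$. The attempts take polynomial time even then, so this event adds $O(1)$ to the expectation. The total expected time is $O(n\Delta\log\Delta)$, and the space bound holds in the worst case.

\begin{theorem}
\label{thm:dense}
For every fixed $\eps>0$, the BFS problem on directed graphs with $n$ vertices and $m$ edges, given by adjacency arrays, can be solved with $\eps n$ bits in $O((n+m)\log(2+m/n))$ expected time by a randomized algorithm whose output is always correct.
\end{theorem}

\section{A Lower Bound}

We now show that linear time requires $\Omega(n)$ bits. The argument applies to a model that is more generous than the word RAM. In one \emph{step} an algorithm may ask for the degree or the $j$th neighbor of one vertex, use fresh random bits, perform an arbitrary computation and output at most one vertex. All that it retains between steps is a string of $S$ bits.

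Let $\tau$ be an integer with $2\le\tau\le n$. Suppose that on every connected undirected graph with $n$ vertices and at most $2n$ edges, with probability at least $2/3$, the algorithm halts within $\tau n$ steps after listing the vertices by nondecreasing distance from the vertex $s=1$. Take
\[
\lambda=\lceil\log_2(640\tau)\rceil,\qquad d=\lambda2^\lambda,\qquad N=\lfloor n/(5d)\rfloor,\qquad M=2^\lambda N.
\]
If $N=0$, the bound that we aim for is trivial. So assume that $N\ge1$, in which case $n/10\le dN\le n/5$.

\subsection{The Hard Graphs}

\begin{lemma}
\label{lem:family}
There are nonempty sets $I_1,\ldots,I_M\subseteq\{1,\ldots,N\}$ of at most $\lambda$ elements each such that the union of the sets $I_g$ for any $4N$ distinct indices $g$ has more than $N/2$ elements.
\end{lemma}

\begin{proof}
Form each $I_g$ from $\lambda$ independent uniform draws from $\{1,\ldots,N\}$. A fixed set $J$ with $|J|\le N/2$ contains $I_g$ with probability at most $2^{-\lambda}$. It therefore contains at least $4N$ of the sets with probability at most $\binom{M}{4N}2^{-4\lambda N}\le(e/4)^{4N}$. There are at most $2^N$ choices of $J$, and $2(e/4)^4<1$.
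\end{proof}

Fix such sets. For a Boolean $N\times d$ matrix $y$, define a graph $G_y$ as follows.
\begin{itemize}
\item A path of three edges leads from $s$ to a \emph{hub}, which is adjacent to vertices $a_1,\ldots,a_N$.
\item For $g=1,\ldots,M$ there is a vertex $c_g$ whose neighbors are the $a_i$ with $i\in I_g$.
\item For each entry $y_{ij}$ there is a \emph{switch} with four vertices $u,u',v,v'$ of its own. The vertices $u$ and $u'$ are adjacent to $s$, and $v$ and $v'$ are adjacent to~$a_i$. If $y_{ij}=1$, the switch has the edges $\{u,v\}$ and $\{u',v'\}$. If $y_{ij}=0$, it has the edges $\{u,u'\}$ and $\{v,v'\}$.
\end{itemize}
So far there are $4+N+M+4dN\le5dN\le n$ vertices, and we attach leaves to $s$ until there are exactly~$n$. The graph is connected and has at most $n+\lambda M+2dN=n+3dN\le2n$ edges.

The numbering of the vertices and their degrees do not depend on $y$. Neither do the adjacency arrays, except for the second entry of each switch vertex, which names its partner within the switch. Thus every query to $G_y$ can be answered by reading at most one entry of~$y$.

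Call $c_g$ \emph{far} if row $i$ of $y$ is zero for every $i\in I_g$. If row $i$ is nonzero, then $a_i$ is at distance at most~3 from~$s$. If row $i$ is zero, then no neighbor of $a_i$ is within distance~2 of $s$, so $a_i$ is at distance at least~4. Hence $c_g$ is at distance at least~5 if it is far, and at distance at most~4 otherwise. In a correct output, all far vertices come after all other vertices~$c_g$.

\subsection{The Counting Argument}

Let $\gamma=1/(8\lambda)$ and choose the rows of $y$ independently. A row is zero with probability $1-\gamma$, and otherwise it has a single~1 in a uniformly random position. Let $q=dN/8$, which is an integer.

\begin{lemma}
\label{lem:tree}
Suppose that a deterministic decision tree reads at most $q$ entries of $y$ and then names a set $J$ of rows. The probability that $|J|>N/2$ and all rows in $J$ are zero is at most $e^{-N/(64\lambda)}$.
\end{lemma}

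\begin{proof}
Condition on reaching a leaf at which $|J|>N/2$. This fixes the values of certain entries, and the rows remain independent. At most $q/(d/2)=N/4$ rows have had $d/2$ or more of their entries read, so more than $N/4$ rows in $J$ have not. Consider one of the latter rows, of which $j<d/2$ entries were read. If a 1 was seen, the row is not zero. Otherwise it is zero with conditional probability
\[
\frac{1-\gamma}{1-\gamma j/d}\le\frac{1-\gamma}{1-\gamma/2}\le1-\gamma/2.
\]
All rows in $J$ are thus zero with conditional probability at most $(1-\gamma/2)^{N/4}\le e^{-N/(64\lambda)}$.
\end{proof}

Each $c_g$ fails to be far with probability at most $\lambda\gamma=1/8$. By Markov's inequality, at least $M/2$ vertices are far with probability at least $3/4$. Call an execution on $G_y$ \emph{good} if this happens and the algorithm halts with a correct output within $\tau n$ steps. An execution is good with probability at least $2/3-1/4>1/3$. By averaging, we can fix the random bits of every step so that this remains true for a random~$y$.

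Consider a good execution, starting from the step that outputs the first far vertex. Divide it into \emph{stages} of $q$ steps each, the last of which may be shorter. Since $\tau n\le80\tau q\le2^{\lambda-3}q$, there are at most $2^{\lambda-3}$ stages. One of them outputs at least $(M/2)/2^{\lambda-3}=4N$ distinct vertices $c_g$, and every vertex $c_g$ that it outputs is far. Let $J$ be the union of the corresponding sets~$I_g$. Then all rows in $J$ are zero, and $|J|>N/2$ by Lemma~\ref{lem:family}.

On the other hand, each of the at most $\tau n2^S$ pairs of a step number and a memory state defines a decision tree as in Lemma~\ref{lem:tree}. The tree runs the algorithm from that step and state for $q$ steps or until it halts, and names the union of the sets $I_g$ for which $c_g$ was output. We have just seen that whenever the execution is good, one of these trees names more than $N/2$ rows, all of them zero. A union bound gives
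\[
1/3\le\tau n\,2^S e^{-N/(64\lambda)},
\]
and so $S\ge N/(64\lambda)-\log_2(3\tau n)$. Because $N/\lambda\ge n/(10\lambda^22^\lambda)$ and $2^\lambda=\Theta(\tau)$, we obtain:

\begin{theorem}
\label{thm:lower}
Let $\tau$ be an integer with $2\le\tau\le n$. Suppose that on every connected undirected graph with $n$ vertices and at most $2n$ edges, given by adjacency arrays, a randomized algorithm lists the vertices by nondecreasing distance from vertex~$1$ within $\tau n$ steps with probability at least $2/3$. Then the algorithm uses
\[
\Omega\Bigl(\frac{n}{\tau(\log\tau)^2}\Bigr)-O(\log n)
\]
bits of working memory. In particular, the BFS problem cannot be solved in $O(n+m)$ time with $o(n)$ bits.
\end{theorem}

The theorem extends to error-free algorithms with a bound on the expected time, by stopping them after three times that bound. It extends to directed graphs with at most $4n$ edges, by replacing each edge by two opposite ones. It also holds if the vertices may be output in any order but must be labeled with their distances. In that case the stages begin with the first step, and only the vertices $c_g$ with a label of at least~5 contribute to~$J$.

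Thus the bound of $\eps n$ bits for linear time in Theorems \ref{thm:undirected} and~\ref{thm:sparse} cannot be replaced by $o(n)$. More generally, for $2\le t\le n^{1/3}$, confining an undirected BFS to $O(n/t)$ bits slows it down by a worst-case factor between $\Omega(t/(\log t)^2)$ and $t^{O(\log t)}$.

\begin{thebibliography}{99}

\bibitem{BanCRS18}
N.~Banerjee, S.~Chakraborty, V.~Raman, and S.~R. Satti.
Space efficient linear time algorithms for BFS, DFS and applications.
\emph{Theory Comput. Syst.} 62, 2018. See also arXiv:1606.04718.

\bibitem{BarBRS98}
G.~Barnes, J.~F. Buss, W.~L. Ruzzo, and B.~Schieber.
A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity.
\emph{SIAM J. Comput.} 27(5):1273--1282, 1998.

\bibitem{BorC82}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of computation.
\emph{SIAM J. Comput.} 11(2):287--297, 1982.

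\bibitem{ElmHK15}
A.~Elmasry, T.~Hagerup, and F.~Kammer.
Space-efficient basic graph algorithms.
In \emph{Proc. STACS 2015}, pages 288--301.

\bibitem{Hag18}
T.~Hagerup.
Small uncolored and colored choice dictionaries.
arXiv:1809.07661, 2018.

\bibitem{Hag19}
T.~Hagerup.
Fast breadth-first search in still less space.
arXiv:1812.10950, 2018.

\bibitem{HagK16}
T.~Hagerup and F.~Kammer.
Succinct choice dictionaries.
arXiv:1604.06058, 2016.

\bibitem{KlaSW07}
H.~Klauck, R.~\v{S}palek, and R.~de Wolf.
Quantum and classical strong direct product theorems and optimal time-space tradeoffs.
\emph{SIAM J. Comput.} 36(5):1472--1493, 2007.

\bibitem{Mei26}
J.~Meintrup.
Breadth-first search in succinct planar graphs.
arXiv:2607.06221, 2026.

\bibitem{MunR99}
K.~Munagala and A.~Ranade.
I/O-complexity of graph algorithms.
In \emph{Proc. SODA 1999}, pages 687--694.

\bibitem{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
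\emph{J. Comput. Syst. Sci.} 4(2):177--192, 1970.

\bibitem{UllY91}
J.~D. Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms.
\emph{SIAM J. Comput.} 20(1):100--125, 1991.

\bibitem{ZhoH06}
R.~Zhou and E.~A. Hansen.
Breadth-first heuristic search.
\emph{Artif. Intell.} 170:385--408, 2006.

\end{thebibliography}

\end{document}
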